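\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal regularity of extremal potentials associated to collections of Kähler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hultgren's extremal potentials of a collection of Kähler forms and a weight. We prove that they are continuous for every continuous weight, depend continuously on it, and inherit its Hölder regularity for every non-integer exponent below two. For smooth weights they are smooth on an open set of full equilibrium measure. In contrast to the classical envelope, they need not be $C^{1,1}$. We construct a smooth counterexample in every dimension $n\geq 2$ and for every number $m\geq2$ of classes.
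\end{abstract}

\section{Introduction}
Let $X$ be a compact connected Kähler manifold of dimension $n$. For a Kähler form $\theta$ and $f\in C(X)$, write $\mathcal P_\theta(f)$ for the largest $\theta$-plurisubharmonic ($\theta$-psh) function below $f$. The regularity of this envelope is well understood. It preserves Hölder continuity \cite{LPT} and Lipschitz continuity \cite{DR}. For smooth $f$ it has bounded Laplacian \cite{B}, and in fact it is $C^{1,1}$, by theorems of Tosatti \cite{T} and Chu--Zhou \cite{CZ}. Hultgren \cite{H} extended the construction to several Kähler forms.

\begin{definition}
Let $\theta_1,\dots,\theta_m$ be Kähler forms and $\phi\in C(X)$. Finite energy $\theta_j$-psh functions $\phi_j$ are \emph{extremal potentials} of these data if the probability measure
\begin{equation}\label{eq:MA}
\mu_{eq}=\frac{(\theta_j+dd^c\phi_j)^n}{\int_X\theta_j^n}
\end{equation}
is independent of $j$, and
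\begin{equation}\label{eq:contact}
\sum_j\phi_j\leq\phi\ \text{ on }X,\qquad \sum_j\phi_j=\phi\ \text{ on }\supp\mu_{eq}.
\end{equation}
\end{definition}

By \cite[Theorem 1]{H}, extremal potentials exist and are unique up to constants with sum zero. We normalize them by $\sup\phi_j=0$ for $j\geq2$. By \cite[Theorem 2]{H}, they are continuous if the Monge-Ampère measure of $\mathcal P_{\sum\theta_j}(\phi)$ has bounded density, and they have bounded Laplacian if $\phi$ is smooth. We know of no later improvement. Continuity for general $\phi$ and continuous dependence on $\phi$ are raised as questions in \cite[Remark 2]{H}. Continuity also matters for the application to Fekete points in \cite{H2}.

Our first theorem answers both questions and gives a modulus of continuity. Fix a Kähler form $\omega$, let $\Delta=\tr_\omega dd^c$, and put
$$\varpi(f,s)=\sup_{0\leq s'\leq s}\|e^{s'\Delta}f-f\|_{L^\infty}.$$
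For $\alpha\in(1,2)$ we write $C^\alpha$ for $C^{1,\alpha-1}$.

\begin{theorem}\label{thm:Cont}
For every $\phi\in C(X)$ the extremal potentials are continuous and satisfy
\begin{equation}\label{eq:modulus}
\varpi(\phi_j,s)\leq C\big(\varpi(\phi,s)+s\big),\qquad s>0.
\end{equation}
Here and in (iii), $C$ depends only on $X,\omega,\theta_1,\dots,\theta_m$ and an upper bound for $\osc\phi$. Moreover:
\begin{enumerate}[(i)]
\item The maps $\phi\mapsto\phi_j$ are continuous for the uniform topology.
\item If $\phi\in C^\alpha(X)$ with $\alpha\in(0,2)$, $\alpha\neq1$, then $\phi_j\in C^\alpha(X)$.
\item If $\Delta\phi\leq A$ as distributions, with $A\geq1$, then $0\leq\theta_j+dd^c\phi_j\leq CA\omega$.
\end{enumerate}
\end{theorem}

The exponent in (ii) is optimal, since $\phi_j=\phi/m$ up to constants when all $\theta_j$ equal $\theta$ and $\phi$ is $m\theta$-psh. For smooth weights much more holds at almost every point.

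\begin{theorem}\label{thm:Partial}
If $\phi$ is smooth, there is an open set $\Omega\subset\supp\mu_{eq}$ with $\mu_{eq}(\Omega)=1$ on which every $\theta_j+dd^c\phi_j$ is a smooth Kähler form. In particular, $\mu_{eq}$ has a smooth positive density on $\Omega$ and does not charge the boundary of its support.
\end{theorem}

There remains the endpoint of Theorem~\ref{thm:Cont}: does the $C^{1,1}$ theorem of \cite{T,CZ} extend to collections of classes? Our main result is that it does not.

\begin{theorem}\label{thm:Counter}
Let $n\geq2$ and $m\geq2$. On $X=(\mathbb P^1)^n$ there are integral Kähler forms $\theta_1,\dots,\theta_m$ and a weight $\phi\in C^\infty(X)$ such that $\phi_1\notin C^{1,1}(X)$. For $n=m=2$ one can take the classes of bidegree $(2,1)$ and $(1,2)$.
\end{theorem}

\begin{remark}
Suppose the classes are proportional. Then $\theta_j=\lambda_j\theta+dd^cf_j$, with $\theta=\sum\theta_j$, $\sum\lambda_j=1$ and smooth $f_j$ of sum zero. The functions $\lambda_j\mathcal P_\theta(\phi)-f_j$ are extremal potentials, and they are $C^{1,1}$ for smooth $\phi$. Thus $C^{1,1}$ regularity holds for all smooth data precisely when $n=1$ or $m=1$. We do not decide whether every non-proportional collection admits a weight as in Theorem~\ref{thm:Counter}.
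\end{remark}

Theorem~\ref{thm:Cont} comes from the domination principle and Berman's Laplacian estimate \cite{B}, which is also the source of the estimate in \cite{H}. Theorem~\ref{thm:Partial} is proved by linearization and Campanato iteration. This is in the spirit of Savin's small perturbation theorem \cite{S} and of Goldman and Otto's partial regularity proof for optimal transport \cite{GO}.

Theorem~\ref{thm:Counter} exploits the fact that, locally, the equations are unchanged if a pluriharmonic function is added to $\phi_1$ and subtracted from $\phi_2$. A small perturbation of the weight can do this with $\delta\re z^2$ on each of many scales, as in the classical logarithmic counterexample for the Poisson equation. Such a perturbation is small only in $C^2$. To make it small in $C^\infty$, we work along discs on which both currents $\theta_j+dd^c\phi_j$ vanish. On each slice transverse to these discs, we replace the perturbation by one of its tangent paraboloids.

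Sections~\ref{sec:Cont}, \ref{sec:Partial} and \ref{sec:Counter} prove the three theorems in order. We use standard linear elliptic theory \cite{GT,GM} freely.

\section{Continuity and Hölder regularity}\label{sec:Cont}
We recall the domination principle \cite[Chapter 10]{GZ}. If $u,v$ are $\theta$-psh, $u$ has finite energy, and $v\leq u$ almost everywhere for $(\theta+dd^cu)^n$, then $v\leq u$ on $X$. We also use that $\mathcal P_\theta$ maps $C(X)$ to itself and is $1$-Lipschitz for the uniform norm.

\begin{lemma}\label{lem:envelope}
Each $\phi_j$ is continuous, $\osc\phi_j\leq C+\osc\phi$, and
$$\phi_j=\mathcal P_{\theta_j}\Big(\phi-\sum_{k\neq j}\phi_k\Big).$$
\end{lemma}
\begin{proof}
Let $K=\supp\mu_{eq}$, $\psi_j=\phi_j-\sup\phi_j$ and $c=\sum\sup\phi_j$. The means of the $\psi_j$ are bounded below, so integrating \eqref{eq:contact} gives $c\leq\sup\phi+C$. On $K$ we have
$$\psi_j\geq\sum_k\psi_k=\phi-c\geq-C-\osc\phi.$$
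By domination, the resulting bound on $\psi_j$ holds on $X$.

The bounded function $f_j=\phi-\sum_{k\neq j}\phi_k$ is lower semi-continuous, and $\phi_j\leq f_j$ is upper semi-continuous. By Hahn's insertion theorem there is $h\in C(X)$ with $\phi_j\leq h\leq f_j$. Then $\phi_j\leq\mathcal P_{\theta_j}(h)\leq f_j$, with equality throughout on $K$. Domination gives $\phi_j=\mathcal P_{\theta_j}(h)$, which is continuous. This holds for all $j$, so $f_j$ is continuous and we may take $h=f_j$.
\end{proof}

The next lemma is Berman's estimate, with its dependence on the obstacle made explicit.

\begin{lemma}\label{lem:Berman}
Let $f\in C(X)$ satisfy $\Delta f\leq A$, with $A\geq1$. Then $\theta+dd^c\mathcal P_\theta(f)\leq CA\omega$, where $C$ depends only on $X,\omega,\theta$ and a bound for $\osc f$.
\end{lemma}
\begin{proof}
Replacing $f$ by $e^{s\Delta}f$ and letting $s\to0$, we may assume $f$ smooth. By \cite{B}, the smooth solutions $u$ of $\theta_u^n=e^{\beta(u-f)}\omega^n$, where $\theta_u=\theta+dd^cu>0$, converge uniformly to $\mathcal P_\theta(f)$ as $\beta\to\infty$. Put $T=\tr_\omega\theta_u$. The Aubin--Yau--Siu inequality reads
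$$\Delta_{\theta_u}\log T\geq\frac{\beta\Delta(u-f)-B}{T}-B\tr_{\theta_u}\omega,$$
with $B$ depending only on $\omega$. If $B'\theta\geq B\omega$, it follows that
$$\Delta_{\theta_u}(\log T-B'u)\geq\beta-B'n-\frac{\beta(\tr_\omega\theta+A)+B}{T}.$$
For large $\beta$ we get $T\leq CA$ at a maximum point of $\log T-B'u$. Hence $T\leq CAe^{B'\osc u}$ on $X$. Now let $\beta\to\infty$ and use $\osc\mathcal P_\theta(f)\leq\osc f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cont}]
Since $-\Delta\phi_k\leq\tr_\omega\theta_k$, the two lemmas give (iii). For general $\phi$ set $\phi^s=s^{-1}\int_0^se^{s'\Delta}\phi\,ds'$. Then $\|\phi^s-\phi\|_\infty\leq\varpi(\phi,s)$ and $|\Delta\phi^s|\leq\varpi(\phi,s)/s$. By the two lemmas, $v=\mathcal P_{\theta_j}(\phi^s-\sum_{k\neq j}\phi_k)$ satisfies
$$\|v-\phi_j\|_\infty\leq\varpi(\phi,s),\qquad|\Delta v|\leq C\big(1+\varpi(\phi,s)/s\big).$$
Since $\varpi(\phi_j,s)\leq2\|v-\phi_j\|_\infty+s\|\Delta v\|_\infty$, we obtain \eqref{eq:modulus}. Part (ii) follows, because for these $\alpha$ a function $f$ lies in $C^\alpha$ if and only if $\varpi(f,s)=O(s^{\alpha/2})$ as $s\to0$ (see \cite{Tr}).

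For (i), suppose $\phi^i\to\phi$ uniformly. The normalized potentials $\phi^i_j$ are uniformly bounded, and they are equicontinuous by \eqref{eq:modulus}. Equation \eqref{eq:MA}, the inequality in \eqref{eq:contact} and the identity $\int(\phi^i-\sum_j\phi^i_j)\,d\mu^i_{eq}=0$ all pass to uniform limits. By uniqueness, every limit point is $(\phi_1,\dots,\phi_m)$.
\end{proof}

\section{Partial regularity}\label{sec:Partial}
This section is local. Let $H(u)=(u_{a\bar b})$ be the complex Hessian on $\mathbb C^n$, and fix constants $c_j>0$. We consider tuples $u=(u_1,\dots,u_m)$ on a ball $B_r$ with $0\leq H(u_j)\leq\Lambda$. These lie in $W^{2,p}_{loc}$ for all $p<\infty$. We write $\mu_j=c_j\det H(u_j)$.

A \emph{model} is a tuple $Q$ of real polynomials of degree two with $H(Q_j)>0$ and $c_j\det H(Q_j)$ independent of $j$. It is a \emph{$\Lambda$-model} if $\Lambda^{-1}\leq H(Q_j)\leq\Lambda$. The implicit function theorem gives the following correction principle.
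\begin{itemize}
\item[($*$)] If $\Lambda^{-1}\leq H(Q_j)\leq\Lambda$ and the numbers $c_j\det H(Q_j)$ differ by at most a small $\delta$, then $(Q_j+s_j|x|^2)_j$ is a model for some $s_j=O(\delta)$ with $\sum s_j=0$.
\end{itemize}
With $G=\sum Q_j-\sum u_j$ and $G_-=\max(-G,0)$, define the excess and the defect by
\begin{align*}
E(u,Q,r)&=r^{-2}\sum_j\Big(\frac1{|B_r|}\int_{B_r}|u_j-Q_j|^2\Big)^{1/2},\\
\sigma(u,Q,r)&=\frac1{|B_r|}\int_{B_r}\Big(\sum_j|\mu_j-\mu_1|+r^{-2}G_-+r^{-2}|G|\mu_1\Big).
\end{align*}

\begin{lemma}\label{lem:step}
Given $\Lambda$, there are $\kappa\in(0,1/4]$, $\epsilon_1>0$ and $C$ with the following property. Let $0\leq H(u_j)\leq\Lambda$ on $B_r$, let $Q$ be a $\Lambda$-model, and suppose $E(u,Q,r)\leq\epsilon\leq\epsilon_1$ and $\sigma(u,Q,r)\leq\epsilon_1\epsilon^2$. Then there is a model $Q'$ with
$$\sum Q_j'=\sum Q_j,\qquad\sup_{B_r}|Q'_j-Q_j|\leq C\epsilon r^2,\qquad E(u,Q',\kappa r)\leq\tfrac14\kappa^{1/2}\epsilon.$$
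\end{lemma}
\begin{proof}
Take $r=1$. Put $V_j=u_j-Q_j$ and $\mu_0=c_j\det H(Q_j)$. As $V_j$ has bounded Laplacian and bounded $L^2$-norm, $|V_j|\leq C$ on $B_{3/4}$. Identifying top degree forms with their densities, we have
$$\mu_j-\mu_0=dd^cV_j\wedge S_j,\qquad S_j=c_j\sum_{k=0}^{n-1}(dd^cu_j)^k\wedge(dd^cQ_j)^{n-1-k}.$$
The form $S_j$ is closed, bounded and uniformly positive. Let $\xi\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{2/3}$. Since $\sum V_j=-G$,
$$\sum_j\int\xi^2V_j(\mu_j-\mu_0)=\int\xi^2G(\mu_0-\mu_1)+O(\sigma)=\mu_0\int\xi^2|G|+O(\sigma).$$
By integration by parts, the left side is at most $\sum_j\int(CV_j^2-C^{-1}\xi^2|\nabla V_j|^2)$. Therefore
\begin{equation}\label{eq:Cacc}
\int_{B_{2/3}}\Big(\sum_j|\nabla V_j|^2+|G|\Big)\leq C\epsilon^2.
\end{equation}
Let $L_jv=\tr(H(Q_j)^{-1}H(v))$. Then $\mu_j-\mu_0=\mu_0L_jV_j+(dd^cV_j)^2\wedge T_j$ with $T_j$ closed and bounded. The last term is absent if $n=1$. For $\zeta\in C_c^\infty(B_{2/3})$,
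$$\int\zeta(dd^cV_j)^2\wedge T_j=-\int dV_j\wedge d^cV_j\wedge dd^c\zeta\wedge T_j.$$
So \eqref{eq:Cacc} gives
\begin{equation}\label{eq:lin}
\Big|\int\zeta(L_jV_j-L_1V_1)\Big|\leq C\|\zeta\|_{C^2}\,\epsilon^2.
\end{equation}

We fix $\kappa$ and $C$ below and suppose that the lemma fails along a sequence with $\epsilon_1\to0$. Along a subsequence, the operators $L_j$ converge and $V_j/\epsilon\to v_j$ in $L^2(B_{2/3})$. By \eqref{eq:Cacc} and \eqref{eq:lin}, $\sum v_j=0$ and $h=L_jv_j$ is independent of $j$. Applying $L_1\cdots L_m$ to $\sum v_j=0$ gives $\mathcal Lh=0$, where $\mathcal L=\sum_j\prod_{k\neq j}L_k$. Thus $v_j$ is annihilated by $\mathcal LL_j$, which is elliptic with constant coefficients. It follows that $\|v_j\|_{C^3(B_{1/2})}\leq C_0$, with $C_0$ depending only on $n,m,\Lambda$.

Let $q_j$ be the second order Taylor polynomial of $v_j$ at the centre. Then $\sum q_j=0$ and $L_jq_j=h(0)$. Hence the numbers $c_j\det H(Q_j+\epsilon q_j)$ differ by $o(\epsilon)$. By ($*$), a correction of size $o(\epsilon)$ turns $Q+\epsilon q$ into a model $Q'$ with the same sum. It satisfies $|Q_j'-Q_j|\leq C_1\epsilon$ on $B_1$ and $E(u,Q',\kappa)\leq(C_1\kappa+o(1))\epsilon$, where $C_1$ depends only on $n,m,\Lambda$. This is a contradiction if $C=C_1$ and $C_1\kappa\leq\kappa^{1/2}/8$.
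\end{proof}

\begin{lemma}\label{lem:eps}
Given $\Lambda$ and $\delta>0$, there is $\epsilon_0>0$ with the following property. Let $\Phi$ be smooth, and suppose that almost everywhere on $B_r$
$$0\leq H(u_j)\leq\Lambda,\quad\mu_1=\dots=\mu_m,\quad\sum u_j\leq\Phi,\quad\Big(\Phi-\sum u_j\Big)\mu_1=0.$$
Let $Q$ be a $\Lambda$-model whose sum is the second order Taylor polynomial of $\Phi$ at the centre. Assume $E(u,Q,r)+r\|D^3\Phi\|_\infty\leq\epsilon_0$. Then on $B_{r/2}$ the $u_j$ are smooth and strictly psh, $\sum u_j=\Phi$, and $|D^2(u_j-Q_j)|\leq\delta$.
\end{lemma}
\begin{proof}
Take $r=1$ and $x\in B_{1/2}$. By ($*$), a change of size $O(\epsilon_0)$ turns $Q$ into a model $Q^0$ whose sum is the Taylor polynomial of $\Phi$ at $x$. Use balls centred at $x$ of radii $r_i=\kappa^i/2$. Then $E(u,Q^0,r_0)\leq C\epsilon_0$. Also $\sigma\leq C\epsilon_0r_i$ at radius $r_i$ for every model with the same sum as $Q^0$.

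Take $\epsilon$ small and then $\epsilon_0\ll\epsilon_1\epsilon^2$. Lemma~\ref{lem:step}, with $2\Lambda$ in place of $\Lambda$, inductively gives models $Q^i$ with $E(u,Q^i,r_i)\leq\epsilon\kappa^{i/2}$. They remain $2\Lambda$-models because their Hessians change by $O(\epsilon)$ in total. Campanato's criterion gives $\|u_j-Q_j\|_{C^{2,1/2}(B_{1/2})}\leq C\epsilon$. In particular $\mu_1>0$ on $B_{1/2}$, so $\sum u_j=\Phi$ there.

If $m=1$ we are done. Otherwise substitute $u_m=\Phi-\sum_{j<m}u_j$ in the equations $\log\mu_j=\log\mu_m$, $j<m$. Up to sign, the linearized system has principal symbol $(\ell_j\delta_{jk}+\ell_m)_{j,k<m}$, where the $\ell_j$ are positive definite quadratic forms. This matrix is positive definite, so Schauder theory for elliptic systems gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Partial}]
In a chart, add a local potential of $\theta_j$ to $\phi_j$ to obtain $u_j$, and add the sum of these local potentials to $\phi$ to obtain $\Phi$. Put $c_j=1/\int_X\theta_j^n$. By Theorem~\ref{thm:Cont}(iii), $u_j\in W^{2,p}$ for all $p<\infty$ and $\mu_{eq}$ is absolutely continuous. So at almost every point $u_j$ has a second order Taylor polynomial $Q_j$, given by its weak derivatives.

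The derivatives of $\Phi-\sum u_j$ up to order two vanish almost everywhere on its zero set. Hence, at $\mu_{eq}$-almost every point, $Q$ is a model whose sum is the Taylor polynomial of $\Phi$, and $E(u,Q,r)\to0$ as $r\to0$. Lemma~\ref{lem:eps} applies on a small ball around each such point.
\end{proof}

\section{Failure of $C^{1,1}$ regularity}\label{sec:Counter}
Let $Y$ be a compact Riemann surface with a Kähler form $\omega_Y$, and let $X=Y\times\mathbb P^1$. Let $w$ be the affine coordinate on $\mathbb P^1$ and $\omega_{FS}=dd^c\log(1+|w|^2)$. Fix $\lambda\in(0,1)$ with $\lambda\neq1/2$, and put
$$\theta_1=\lambda\omega_Y+(1-\lambda)\omega_{FS},\qquad\theta_2=(1-\lambda)\omega_Y+\lambda\omega_{FS}.$$
These forms have the same volume. All weights in this section are smooth and invariant under rotation of $w$. By uniqueness, their extremal potentials are invariant too.

Over a coordinate disc $D\subset Y$ with coordinate $z$, write $\omega_Y=dd^cg$. Set
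$$\Phi=\phi+g+\log(1+|w|^2),\qquad u_1=\phi_1+\lambda g+(1-\lambda)\log(1+|w|^2),$$
and define $u_2$ similarly. We regard these as functions of $z$ and $t=\log|w|^2$. Each $u_j$ is $C^1$, and is convex and non-decreasing in $t$. In the holomorphic coordinates $(z,\log w)$,
$$H(u)=\begin{pmatrix}u_{z\bar z}&u_{zt}\\u_{\bar zt}&u_{tt}\end{pmatrix}.$$
Fix a smooth function $\psi\geq0$ on $\mathbb R$ which vanishes for $t\leq-1$, equals $t^2/2$ for $|t|\leq1/2$, is convex for $t\geq0$, and equals $\log(1+e^t)$ plus a constant for large $t$.

\begin{definition}
A weight $\phi$ is \emph{regular over $D$} if $\Phi=g+\psi$ over $D$ and, for some $t_0\in(0,1/2)$:
\begin{enumerate}[(R1)]
\item $u_j(z,t)=U_j(z)$ is independent of $t$ for $t\leq0$;
\item the functions $\hat u_j(z,t)=u_j(z,|t|)$ are smooth and strictly psh on $D\times\{|t|<t_0\}$, with sum $g+t^2/2$;
\item $(U_1)_{z\bar z}\neq(U_2)_{z\bar z}$ at every point of $D$.
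\end{enumerate}
\end{definition}

The weight $\phi^0=\psi(t)-\log(1+e^t)$ is regular over every coordinate disc. Indeed, with $t_+=\max(t,0)$, its potentials are, up to constants,
$$u_1=\lambda g+(1-\lambda)\psi(t_+),\qquad u_2=(1-\lambda)g+\lambda\psi(t_+).$$
Theorem~\ref{thm:Counter} will follow from the next two lemmas.

\begin{lemma}\label{lem:persist}
Let $\phi$ be regular over $D$ and $z_0\in D$. Every weight $\phi'$ which equals $\phi$ over $D$ and is sufficiently $C^2$-close to $\phi$ on $X$ is regular over some disc around $z_0$.
\end{lemma}

\begin{lemma}\label{lem:block}
Let $\phi$ be regular over $D$. Every $C^\infty$-neighbourhood of $\phi$ contains weights $\phi'$ which equal $\phi$ outside $D\times\mathbb P^1$ and for which $\|\phi'_1\|_{C^{1,1}}\in[0,\infty]$ is arbitrarily large.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
By Theorem~\ref{thm:Cont}(i) and lower semi-continuity of the $C^{1,1}$-norm, the sets $\mathcal O_k=\{\phi:\|\phi_1\|_{C^{1,1}}>k\}$ are open in $C(X)$. Start from $\phi^0$, and suppose that $\phi^k$ is regular over some disc. Choose two disjoint subdiscs. Apply Lemma~\ref{lem:block} over the first and Lemma~\ref{lem:persist} over the second. This gives a weight $\phi^{k+1}\in\mathcal O_{k+1}$ which is regular over some disc and is as close to $\phi^k$ in $C^\infty$ as we wish. If the increments decrease fast enough, the $\phi^k$ converge in $C^\infty$ to a weight in $\bigcap_k\mathcal O_k$.

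This settles $n=m=2$. Taking $Y=\mathbb P^1$, $\omega_Y=\omega_{FS}$, $\lambda=2/3$ and rescaling all data gives the stated bidegrees. For $m>2$, replace $(\theta_2,\phi_2)$ by $m-1$ copies of $(\theta_2,\phi_2)/(m-1)$. For $n>2$, take the product with $(\mathbb P^1)^{n-2}$, add a fixed integral Kähler form of that factor to each $\theta_j$, and pull back $\phi$ and the $\phi_j$. Both operations preserve \eqref{eq:MA} and \eqref{eq:contact}. A final rescaling makes the classes integral.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:persist}]
Let $u_j$ be the potentials for $\phi'$, and $u_j^\circ$ those for $\phi$. Put $U_j=u_j(\cdot,0)$ and $\hat u_j=u_j(z,|t|)$. Shrink $D$ around $z_0$. By Theorem~\ref{thm:Cont}, $u_j\to u_j^\circ$ uniformly as $\phi'\to\phi$, and $0\leq H(u_j)\leq\Lambda$ on $D\times\{|t|\leq1\}$ for a fixed $\Lambda\geq1$. We enlarge $\Lambda$ so that the Taylor polynomials of $\hat u^\circ$ along $D\times\{0\}$ are $(\Lambda/2)$-models.

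\paragraph{Step 1 (no mass for $t<0$)}
If $t<0$ and $(u_1+u_2)(z,t)=\Phi(z,t)$, then
$$g(z)\leq(u_1+u_2)(z,t)\leq(u_1+u_2)(z,0)\leq g(z).$$
So each $u_j(z,\cdot)$ is constant on $[t,0]$, and $\partial_tu_j(z,t)=0$. Hence $\partial_t^2u_j=0$, and so $\det H(u_j)=0$, almost everywhere on this part of the contact set. Since the equilibrium measure is absolutely continuous, it vanishes on $D\times\{|w|<1\}$. Thus $u_j$ is a maximal psh function there.

\paragraph{Step 2 (proof of (R1))}
Let $z_1$ lie in a fixed smaller disc around $z_0$. We use balls centred at $(z,\log w)=(z_1,0)$ and set
$$d(r)=\max_j\sup\{U_j(z)-u_j(z,t):|z-z_1|\leq r,\ t\leq0\}.$$
Take $\kappa,\epsilon_1$ from Lemma~\ref{lem:step} for $4\Lambda$. Choose $\epsilon$ small, and then $\delta$ and $r_0$ much smaller than $\epsilon_1^2\epsilon^2$. Put
$$r_i=\kappa^ir_0,\qquad e_i=\epsilon\kappa^{i/2},\qquad\tau_i=\delta\kappa^ir_i.$$
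We claim that there are $\Lambda$-models $Q^i$, whose sum is the Taylor polynomial of $g+t^2/2$ at the centre, such that
\begin{equation}\label{eq:induct}
E(\hat u,Q^i,r_i)\leq e_i,\qquad d(r_i)\leq\tau_i^2.
\end{equation}
For $i=0$, let $Q^0$ be the Taylor polynomial of $\hat u^\circ$. Then \eqref{eq:induct} holds, uniformly in $z_1$, if $r_0$ is small and $\phi'$ is then taken close enough to $\phi$.

Assume \eqref{eq:induct} and write $r=r_i$, $\tau=\tau_i$. Since $0\leq\partial_t^2u_j\leq\Lambda$, the bound on $d(r)$ gives
$$0\leq\partial_tu_j(z,0)\leq\sqrt{2\Lambda}\,\tau\qquad\text{for }|z-z_1|\leq r.$$
Let $s(t)=|t|$ for $|t|\geq\tau$ and $s(t)=(t^2+\tau^2)/2\tau$ otherwise. On $B_r$ the functions $\tilde u_j=u_j(z,s(t))$ satisfy $0\leq H(\tilde u_j)\leq4\Lambda$ and $|\tilde u_j-\hat u_j|\leq C\tau^2$. In particular $E(\tilde u,Q^i,r)\leq2e_i$.

Outside the slab $|t|\leq\tau$, which has relative measure $O(\tau/r)$, the pair $\tilde u$ solves the equations with weight $g+t^2/2$. Inside the slab, $\tilde u_1+\tilde u_2\leq g+t^2/2+\tau^2$. Estimating $|G|\mu_1$ on the slab by the Cauchy--Schwarz inequality, we get
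$$\sigma(\tilde u,Q^i,r)\leq C\big(r+\tau/r+e_i\sqrt{\tau/r}\,\big)\leq\epsilon_1(2e_i)^2.$$
Lemma~\ref{lem:step} gives $Q^{i+1}$ with $E(\tilde u,Q^{i+1},r_{i+1})\leq e_{i+1}/2$. The first part of \eqref{eq:induct} for $i+1$ follows. The $Q^i$ remain $\Lambda$-models, as their Hessians change by $O(\epsilon)$ in total.

For the second part, note that $\tilde u_j-Q^i_j$ has bounded Laplacian and $E(\tilde u,Q^i,r)\leq2\epsilon$. Therefore $|U_j(z)-Q_j^i(z,0)|\leq\epsilon'r^2$ for $|z-z_1|\leq r/2$, where $\epsilon'\to0$ as $\epsilon\to0$. Given $z_2$ with $|z_2-z_1|\leq r/4$, the function
$$b(z)=Q^i_j(z,0)-\Lambda^{-1}|z-z_2|^2-\epsilon'r^2$$
is subharmonic. On the disc $|z-z_2|\leq r/4$ it satisfies $b\leq U_j-\Lambda^{-1}|z-z_2|^2$, and $b(z_2)\geq U_j(z_2)-2\epsilon'r^2$.

Put $\varrho=16\Lambda d(r)/r^2\leq1$. The psh function $(1-\varrho)U_j+\varrho b$ is at most $u_j$ on the boundary of the bidisc $\{|z-z_2|\leq r/4,\ |w|\leq1\}$. By Step 1 the same holds inside. Evaluating at $z_2$ gives
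$$d(r/4)\leq32\Lambda\epsilon'd(r)\leq\kappa^4d(r)$$
if $\epsilon$ was chosen small. This completes the induction. Letting $i\to\infty$ gives $u_j(z_1,t)=U_j(z_1)$ for all $t\leq0$.

\paragraph{Step 3 (proof of (R2) and (R3))}
Now $\partial_tu_j(z,0)=0$ on a fixed disc around $z_0$. So, near $(z_0,0)$, we have $0\leq H(\hat u_j)\leq\Lambda$, and $\hat u$ solves the equations with weight $g+t^2/2$. Let $Q$ be the Taylor polynomial of $\hat u^\circ$ at $(z_0,0)$. Lemma~\ref{lem:eps} applies on a small fixed ball once $\phi'$ is close enough to $\phi$. It gives (R2) on a smaller disc. It also makes $D^2\hat u_j$ as close to $D^2Q_j$ as we wish, which gives (R3).
\end{proof}

For Lemma~\ref{lem:block} we need a local construction on $\mathbb R^3=\mathbb C_z\times\mathbb R_t$. From now on $B_L$ denotes the ball of radius $L$ about the origin of $\mathbb R^3$.

\begin{lemma}\label{lem:cell}
Let $a_1,a_2>0$ be distinct with sum $1$, and put $A_1=\diag(a_1,a_2)$, $A_2=\diag(a_2,a_1)$. Fix $\eta,N>0$. For all large $L$ there are $V_1,V_2\in C_c^\infty(B_L)$, whose restrictions to $B_1$ do not depend on $L$, such that:
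\begin{enumerate}[(i)]
\item $|D^2(V_1+V_2)|\leq\eta$ and $|H(V_j)|\leq\eta$;
\item $|\partial_z^2V_1(0)|\geq N$;
\item the function $e=\det(A_1+H(V_1))-\det(A_2+H(V_2))$ satisfies $\int e=0$ and $\|e\|_{L^{6/5}}\leq CL^{-1/2}$, with $C$ independent of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=a_1-a_2$, $\Delta_0=\partial_z\partial_{\bar z}+\partial_t^2$ and $\Box=\partial_z\partial_{\bar z}-\partial_t^2$. Let
$$M(u,v)=u_{z\bar z}v_{tt}+u_{tt}v_{z\bar z}-2\re(u_{zt}v_{\bar zt}).$$
For $V_1=(\Psi+V)/2$ and $V_2=(\Psi-V)/2$ one computes
\begin{equation}\label{eq:cell}
2e=\Delta_0V+M(\Psi,V)-a\Box\Psi.
\end{equation}
The polynomial $P=(|z|^2-\frac32t^2)\re z^2$ satisfies $\Delta_0P=0$ and $\Box P=6\re z^2$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. For a large integer $K$, put $\delta=N/(|a|K)$ and
$$\ell(x)=\delta\sum_{k=0}^{K-1}\chi(2^kx),\qquad\Psi=\Delta_0(\ell P),\qquad V_0=a\Box(\ell P).$$
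Let $\rho(x)=\max(|x|,2^{-K})$. For $i\geq1$ we have $|D^i\ell|\leq C_i\delta\rho^{-i}$. As $\Delta_0P=0$ and $H(\re z^2)=0$, every term of $\Psi$ and of $H(V_0)$ contains a derivative of $\ell$. Hence
\begin{equation}\label{eq:symbol}
|D^{i+2}\Psi|+|D^iH(V_0)|\leq C_i\delta\rho^{-i},\qquad i\geq0.
\end{equation}
Near the origin, $\Psi=0$ and $V_0=\pm6N\re z^2$.

Since $\Delta_0V_0=a\Box\Psi$, the right side of \eqref{eq:cell} vanishes for $V=V_0+S$ if
\begin{equation}\label{eq:S}
\Delta_0S+M(\Psi,S)=-M(\Psi,V_0).
\end{equation}
We seek $S$ as the Newtonian potential $\Delta_0^{-1}f$ of some $f\in L^p(B_1)$. For $p\geq2$, the operator $D^2\Delta_0^{-1}$ has norm at most $Cp$ on $L^p(\mathbb R^3)$ (see \cite{St}). Choose $p=c/\delta$ with $c>0$ a small fixed constant. Then $f\mapsto M(\Psi,\Delta_0^{-1}f)$ has norm at most $1/2$. A Neumann series solves \eqref{eq:S}, with $\|f\|_p\leq C\delta^2$ and $\|D^2S\|_p\leq C\delta$. By elliptic regularity $S$ is smooth.

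For $|x|\leq2$, apply the Schauder estimate on the ball of radius $\rho(x)/2$ about $x$, after subtracting an affine function from $S$. By \eqref{eq:symbol},
$$|D^2S(x)|\leq C\big(\rho(x)^{-3/p}\|D^2S\|_p+\delta^2\big)\leq C\,2^{3K/p}\delta.$$
The exponent $K/p=N/(c|a|)$ does not depend on $K$, so this bound tends to zero as $K\to\infty$. For $|x|\geq2$ we have $|D^iS|\leq C_i\delta^2|x|^{-1-i}$. Thus (i) and (ii) hold, with room to spare, for a large fixed $K$.

Finally replace $V$ by $\chi(x/L)V$. For large $L$ this preserves (i) and (ii), and $e$ is supported in $B_L$ with $|e|\leq CL^{-3}$. This gives the bound in (iii). Each term of \eqref{eq:cell} has integral zero, by integration by parts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $u_j^\circ$ be the potentials for $\phi$, with $u^\circ_j=U_j$ for $t\leq0$. Centre and scale $z$ so that $0\in D$ and $g_{z\bar z}(0)=1$. The numbers $a_j=(U_j)_{z\bar z}(0)$ are positive and distinct, with sum $1$. Put $b_1=a_2$ and $b_2=a_1$. Fix a disc $D_1\Subset D$ centred at $0$ and a number $t_1\in(0,t_0)$. Fix also a smooth invariant cut-off $0\leq\vartheta\leq1$ on $X$, supported in $D\times\{t<-1\}$ and equal to $1$ on $D_1\times\{t\leq-2\}$.

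Apply Lemma~\ref{lem:cell} with a small $\eta<\min_j a_j/4$ and a large $N$. We then choose, in this order, $L$ large, $R\geq2L$ large, $\epsilon$ small and $r$ small. Constants $C$ and $c>0$ do not depend on these four parameters, except as indicated by subscripts. The symbols $O(\cdot)$ and $o(1)$ refer to $r\to0$ with the other parameters fixed.

\paragraph{Step 1 (an approximate solution)}
Put $I=[-2L-4,-2]$ and $\tau=r^{3/2}$. Choose $k\in C^{1,1}(\mathbb R)$ with $k\leq0$, smooth for $t<0$, as follows.
\begin{itemize}
\item The function $k$ is constant for $t\leq-2L-4$.
\item Its second derivative increases from $0$ to $1$ on $[-2L-4,-2L-3]$, equals $1$ on $[-2L-3,-3]$, decreases to $R^{-3/2}$ on $[-3,-2]$, and equals $R^{-3/2}$ on $[-2,0]$. This part does not depend on $r$.
\item We have $k(0)=-\tau$ and $k=0$ for $t\geq\tau$. On $[0,\tau]$ we have $|k|/\tau+|k'|+\tau|k''|\leq C_L$.
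\end{itemize}
For $t<0$ it follows that $|k|+|k'|\leq C_L$ and $(k')^2\leq C_LR^{3/2}k''$.

Let $0\leq\xi(z)\leq1$ be a cut-off supported in $|z|\leq R$ and equal to $1$ on $|z|\leq R/2$, with $|\nabla\xi|^2\leq C\xi/R^2$ and $|D^2\xi|\leq C/R^2$. With $t_c=-L-3$, define
$$\Pi_j(z,t)=b_j\xi(z)k(t)+V_j(z,t-t_c),\qquad p_j=u_j^\circ+r^2\Pi_j(z/r,t).$$
We call $\mathcal C=\{(z,t):(z/r,t-t_c)\in B_L\}$ the \emph{cell}. On it, $\xi(z/r)=1$ and $k''=1$. Put $\nu_j=\det H(p_j)$. Outside $\{|z|\leq rR,\ t\leq\tau\}$ we have $p_j=u^\circ_j$ and $\nu_1=\nu_2$.

Suppose $|z|\leq rR$ and $t<0$. Dividing the second row and column of $H(p_j)$ by $r$ gives the matrix
$$\diag(a_j+O(r),0)+H(\Pi_j)(z/r,t).$$
On the cell this equals $A_j+H(V_j)+O(r)$. Off the cell it equals
$$\begin{pmatrix}a_j+b_j\xi_{z\bar z}k+O(r)&b_j\xi_zk'\\b_j\xi_{\bar z}k'&b_j\xi k''\end{pmatrix},\qquad\text{where }|\xi_zk'|^2\leq C_LR^{-1/2}\xi k''.$$
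Hence $H(p_j)\geq\diag(c,0)$, and $H(p_j)\geq c\,\diag(1,r^2)$ on the cell. Since $a_1b_1=a_2b_2$, we also obtain, for $t<0$,
\begin{equation}\label{eq:nu}
\nu_j\leq Cr^2k'',\qquad|\nu_1-\nu_2-r^2e(z/r,t-t_c)|\leq r^2\big(C_LR^{-2}+o(1)\big).
\end{equation}

Now suppose $|z|\leq rR$ and $0<t<\tau$. The $z\bar z$, $zt$ and $tt$ entries of $H(p_j)-H(u_j^\circ)$ are $O(\tau)$, $O(r)$ and $r^2b_j\xi k''=O(r^{1/2})$ respectively. By (R2), $H(p_j)\geq c$. Since $(u_j^\circ)_{z\bar z}=a_j+O(r)$, we have
$$\nu_j=\det H(u_j^\circ)+r^2a_1a_2\xi k''+O(r).$$
Thus
\begin{equation}\label{eq:layer}
\nu_1-\nu_2=O(r)\qquad\text{for }0<t<\tau.
\end{equation}
In particular, the $p_j$ are local potentials of bounded positive currents in the classes $[\theta_j]$. We write $p=p_1+p_2$.

\paragraph{Step 2 (the new weight)}
Let $\Pi=\Pi_1+\Pi_2$ and $\pi=r^2\Pi(z/r,t)$. For large $R$ we have $|D_z^2\Pi|\leq2\eta$. Choose a smooth curve $\gamma:\mathbb R\to\mathbb C$ which, on every subinterval of $I$ of length $\epsilon$, passes within $\epsilon$ of every point of the disc $\{|z|\leq R\}$. For $t<0$, define
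$$T(z,t)=r^2\Big[\Pi(\gamma(t),t)+\nabla_z\Pi(\gamma(t),t)\cdot\big(z/r-\gamma(t)\big)+\eta|z/r-\gamma(t)|^2\Big].$$
By Taylor's formula,
\begin{equation}\label{eq:sample}
0\leq T-\pi\leq2\eta r^2|z/r-\gamma(t)|^2.
\end{equation}
Take $0\leq\vartheta_1(t)\leq1$ in $C_c^\infty((-\infty,-1))$ with $\vartheta_1=1$ on $I$, and set
$$\phi'=\phi+\vartheta\,\big(\vartheta_1T+(1-\vartheta_1)\eta|z|^2\big).$$
The difference $T-\eta|z|^2$ is affine in $z$, and its coefficients are $O(r)$ together with all their $t$-derivatives on $\supp\vartheta_1$. Hence $\phi'\to\phi+\eta\vartheta|z|^2$ in $C^\infty(X)$ as $r\to0$. As $\vartheta$ is fixed and $\eta$ is arbitrarily small, $\phi'$ lies in the prescribed neighbourhood of $\phi$.

Let $\Phi'$ be the local form of $\phi'$. Off the cell $\pi\leq0$, and on the cell $\vartheta=\vartheta_1=1$. With \eqref{eq:sample}, this gives $\Phi'-\Phi\geq\pi$, and so $p\leq\Phi'$ everywhere. On $D_1\times I$ we have $\Phi'-p=T-\pi$. Also $\Phi'=\Phi$ on the support of the equilibrium measure of $\phi$, by (R1).

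\paragraph{Step 3 (an energy estimate)}
Let $u_j$ be the potentials for $\phi'$, and let $\mu=(dd^cu_1)^2=(dd^cu_2)^2$. The differences $W_j=u_j-p_j$ are global functions on $X$. Put $W=W_1+W_2$. Then $W\leq\Phi'-p$, with equality on $\supp\mu$, so $W\geq0$ on $\supp\mu$.

We normalize $dd^c$ so that, for invariant functions, $(dd^cp_j)^2$ is identified with $\nu_j\,dz\,dt$, where $dz$ is area measure. Define $J\geq0$ by
$$r^6J^2=\sum_j\int_XdW_j\wedge d^cW_j\wedge dd^cp_j.$$
Adding the non-negative terms $\int dW_j\wedge d^cW_j\wedge dd^cu_j$ and integrating by parts, we get
\begin{equation}\label{eq:energy}
r^6J^2\leq\sum_j\int_XW_j(\nu_j-\mu)\leq\int_XW\nu_1+\int_XW_2(\nu_2-\nu_1).
\end{equation}
The lower bounds for $H(p_j)$ give
\begin{equation}\label{eq:coercive}
\int_{D_1\times(-\infty,t_1)}|\partial_tW_j|^2+\int_{D_1\times(0,t_1)}|\nabla W_j|^2+r^2\int_{\mathcal C}|\nabla_zW_j|^2\leq Cr^6J^2.
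\end{equation}
In particular, $\hat W_j(z,t)=r^{-2}W_j(rz,t+t_c)$ satisfies
\begin{equation}\label{eq:hatW}
\|\nabla\hat W_j\|_{L^2(B_L)}\leq CJ.
\end{equation}
The Poincaré inequality on $D_1\times(0,t_1)$, followed by integration in $t$, gives a constant $c_*$ such that
\begin{equation}\label{eq:slices}
\|W_2(\cdot,t)-c_*\|_{L^2(D_1)}\leq C_Lr^3J\qquad\text{for }-2L-4\leq t\leq t_1.
\end{equation}

We first bound the last term of \eqref{eq:energy}. Write $\nu_1-\nu_2=r^2e(z/r,t-t_c)+q$. Both summands have integral zero, and $q$ is supported in $\{|z|\leq rR,\ -2L-4\leq t\leq\tau\}$. By \eqref{eq:hatW} and the scale invariant Sobolev--Poincaré inequality, the first summand contributes at most
$$r^6\Big|\int_{B_L}\hat W_2\,e\Big|\leq Cr^6JL^{-1/2}.$$
By \eqref{eq:nu} and \eqref{eq:layer}, $\int\|q(\cdot,t)\|_{L^2}\,dt\leq r^3(C_LR^{-1}+o(1))$. So by \eqref{eq:slices}, $q$ contributes at most $r^6J(C_LR^{-1}+o(1))$.

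Next we bound $\int W\nu_1$. Outside $\{|z|\leq rR,\ t\leq\tau\}$ we have $p=\Phi=\Phi'$ on $\supp\nu_1$, so that region contributes at most zero. For $|z|\leq rR$ put
$$\mathfrak m(z)=\Big(\int_{-\infty}^\tau|\partial_tW(z,t)|^2dt\Big)^{1/2}.$$
By \eqref{eq:coercive}, $\int_{|z|\leq rR}\mathfrak m\leq Cr^4RJ$. There are four ranges of $t$.
\begin{itemize}
\item For $0\leq t\leq\tau$, we have $W\leq-\pi=O(r^2\tau)$, and the region has $\nu_1$-mass $O(r^2\tau)$. The contribution is $O(r^7)$.
\item For $-2\leq t\leq0$, we have $W\leq2\mathfrak m(z)$, because $W(z,\tau)\leq0$. Also $\nu_1\leq Cr^2R^{-3/2}$. The contribution is at most $Cr^6JR^{-1/2}$.
\item For $t\in I$, choose $t'\in I$ with $|t-t'|\leq\epsilon$ and $|z/r-\gamma(t')|\leq\epsilon$. By \eqref{eq:sample}, $W(z,t')\leq2r^2\epsilon^2$. Hence $W(z,t)\leq2r^2\epsilon^2+\epsilon^{1/2}\mathfrak m(z)$. The contribution is at most $C_{L,R}\,r^6(\epsilon^2+\epsilon^{1/2}J)$.
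\item For $t<-2L-4$, we have $\nu_1=0$.
\end{itemize}
Inserting these bounds in \eqref{eq:energy} gives
$$J^2\leq J\big(CL^{-1/2}+C_LR^{-1/2}+C_{L,R}\,\epsilon^{1/2}+o(1)\big)+C_{L,R}\,\epsilon^2+o(1).$$
With our order of choices, $J$ can therefore be made arbitrarily small.

\paragraph{Step 4 (conclusion)}
By Lemma~\ref{lem:cell}(ii), there is $0\leq\zeta\in C_c^\infty(B_1)$, independent of $L$, with $\int\zeta=1$ and $|\int\zeta\,\partial_z^2V_1|\geq N-1$. On $B_1$,
$$\partial_z^2\hat W_1(z,t)=\big(\partial_z^2u_1-\partial_z^2U_1\big)(rz,t+t_c)-\partial_z^2V_1(z,t).$$
By \eqref{eq:hatW}, $|\int\zeta\,\partial_z^2\hat W_1|\leq1$ once $J$ is small. Consequently
$$\|\partial_z^2u_1\|_{L^\infty(D_1\times\{|w|<1\})}\geq N-2-\sup_{D_1}|\partial_z^2U_1|.$$
Since $\partial_z^2(u_1-\phi_1')=\lambda\partial_z^2g$ is fixed and $N$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
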